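\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\SP}{\mathrm{SPACE}}
\newcommand{\TI}{\mathrm{TIME}}
\newcommand{\PSP}{\mathrm{PSPACE}}
\newcommand{\REC}{\mathrm{REC}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lex}{\mathrm{lex}}

\title[Space Bounds are Time Bounds for ITTMs]{Space Bounds are Time Bounds for Infinite Time Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every space complexity class for Infinite Time Turing Machines (ITTMs) with a bound above $\omega$ is a time complexity class. A set is decidable with snapshots in $L_{f(x)}[x]$ if and only if it is decidable before the first ordinal $\geq f(x)$ that is $\Pi_3$-reflecting relative to the input $x$. In particular, $\PSP=\PSP_+=\PSP_{++}$, and recursive snapshots suffice for all three classes. This turns Carl's separations of space from time into an exact characterization. We also answer questions of Carl on clockable ordinals and on the space hierarchy, and we show that the countable levels at which this hierarchy grows have supremum $\tau$, the supremum of the ordinals that are $\Sigma_2$-definable over $L_{\omega_1}$.
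\end{abstract}

\maketitle

\section{Introduction}

Time complexity classes for the Infinite Time Turing Machines of \cite{HL} go back to Schindler \cite{Schi}. L\"owe \cite{Loe} proposed to measure the space used by such a machine by how complicated its snapshots become, and Winter \cite{Wi} developed this proposal. Carl \cite{Ca} then proved that simple snapshots do not force short computations. His main theorem states that no constant time bound below the first stable ordinal $\sigma$ suffices for all sets that are decidable with recursive snapshots. He also showed that bounds such as $x\mapsto\omega_n^{\mathrm{CK},x}$ do not suffice, and that the space hierarchy grows cofinally often below $\sigma$. The first two results are obtained by simulating Infinite Time Register Machines (ITRMs), which halt before $\omega_\omega^{\mathrm{CK},x}$ if they halt at all. They leave open how much time a given amount of space is actually worth.

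In this paper, we give the exact answer for all space bounds above $\omega$. Let $\pi^x(\alpha)$ be the first ordinal $\geq\alpha$ that is $\Pi_3$-reflecting relative to $x$. We will prove in Theorem \ref{main} that
\[
\SP_f=\TI_{x\mapsto\pi^x(f(x))}
\]
for every function $f$ with values above $\omega$, and that recursive snapshots correspond to the time bound $x\mapsto\pi^x(0)$. No definability of $f$ is needed, since each program can be replaced by a single program that saves space on all inputs at once. Carl's separations follow, with the optimal bounds. Moreover, $\PSP$, $\PSP_+$ and $\PSP_{++}$ coincide, and the space hierarchy can grow from $\alpha$ to $\alpha+1$ only when $\alpha$ is $\Pi_3$-reflecting. This answers Question 36 of \cite{Ca}, as well as the part of Question 37 that asks whether consecutive space classes can agree. Finally, we determine the length of the space hierarchy, which turns out to exceed the bound $\sigma$ stated in \cite{Ca}.

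The passage from space to time is an adaptation of a known argument. That $\Pi_3$-reflection bounds the halting times of machines with simple configurations was observed by Welch for Blum-Shub-Smale machines with rational register contents. It was proved in greater generality by Carl and Galeotti \cite[Theorems 15 and 17]{CG}, and for register machines by Carl \cite{Zoo}. Our contribution is the converse. The closest earlier result here is Welch's theorem \cite{W3} that, for ITTMs with several heads, a limit of halting times is itself a halting time unless it is $\Pi_3$-reflecting. We take from it the idea of turning a failure of reflection into a counter that tends to infinity. However, Welch's machines are subject to no space bound and can keep codes for levels of $L$ on their tapes, which is precisely what we have to avoid.

\section{Preliminaries}

Background on ITTMs can be found in \cite{HL} and \cite{W2}. Our machines have a read-only input tape. A \emph{snapshot} consists of the state, the head position and the contents of the other tapes. At a limit time, each cell receives the inferior limit of its earlier contents, the head returns to the start, and the machine enters a special limit state. (For machines with superior limits, exchange $0$ and $1$ on the work tapes.) We let $P_n$ be the $n$th program and write $P^x$ for the computation of $P$ on input $x$. The superscript ITTM on complexity classes is omitted.

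\begin{defini} [Cf. \cite{Ca}, Definition 5]
Let $f:\mathfrak{P}(\omega)\to\mathrm{On}$. The class $\TI_f$ consists of the sets $X\subseteq\mathfrak{P}(\omega)$ that are decided by a program $P$ such that each $P^x$ has fewer than $f(x)$ steps. For $\SP_f$, we require instead that all snapshots of $P^x$ lie in $L_{f(x)}[x]$, and for $\SP_\REC$ that they are recursive. Constant functions are denoted by their values. The bounds $\omega^\omega$, $\omega_1^{\mathrm{CK},x}$ and $\omega_1^{\mathrm{CK},x}+\omega+1$ give the time classes $\mathrm{P}$, $\mathrm{P}_+$, $\mathrm{P}_{++}$ and the space classes $\PSP$, $\PSP_+$, $\PSP_{++}$.
\end{defini}

Formulas are in the language with $\in$ and a predicate $\dot x$ for $x$.

\begin{defini}
A limit ordinal $\rho>\omega$ is \emph{$x$-reflecting} if every $\Pi_3$-statement with parameters that is true in $L_\rho[x]$ is true in some $L_\eta[x]$ with $\eta<\rho$ that contains the parameters. We write $\pi^x(\alpha)$ for the least $x$-reflecting ordinal $\geq\alpha$, and $\pi^x$ for $\pi^x(0)$. When $x=\emptyset$, we drop it from the notation. Finally, $\alpha^\dagger:=\pi(\alpha+1)$.
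\end{defini}

Put $o(\beta):=\omega\cdot(2+\beta)$ and $M_\beta=M^x_\beta:=L_{o(\beta)}[x]$. Thus the $M_\beta$ are the limit levels above $L_\omega[x]$. We will use the following standard facts; for (F3)--(F5), see \cite{Ba}, \cite{RA} and the preliminaries of \cite{W3}.

\begin{itemize}
\item[(F1)] (Welch \cite{W1}, \cite{W2}) The supremum $\lambda^x$ of the halting times on input $x$ is $x$-admissible and is not attained. There are $\zeta^x,\Sigma^x$ with $\lambda^x<\zeta^x<\Sigma^x$ and $L_{\lambda^x}[x]\prec_{\Sigma_1}L_{\zeta^x}[x]\prec_{\Sigma_2}L_{\Sigma^x}[x]$.
\item[(F2)] (Hamkins and Lewis \cite{HL}) Suppose that a computation has the same snapshot at two limit times and that each cell containing $1$ in this snapshot contains $1$ at all times in between. Then the computation never halts.
\item[(F3)] The class $\{M_\xi:\xi<\beta\}$, satisfaction in its members and the canonical well-ordering $<_L$ of $M_\beta$ are definable over $M_\beta$, uniformly in $\beta$ and $x$. So we can speak about $\xi<\beta$ inside $M_\beta$ by way of $M_\xi$. The initial segments of $P^x$ of length $<o(\beta)$ belong to $M_\beta$, and hence the snapshots at the times in $[o(\beta),o(\beta+1))$ are uniformly definable over $M_\beta$.
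\item[(F4)] An $x$-reflecting ordinal is reflecting and $x$-admissible, and its true $\Pi_3$-statements reflect to unboundedly many $x$-admissible levels. If $L_\eta[x]\prec_{\Sigma_1}L_\mu[x]$ for limit ordinals $\mu>\eta>\omega$, then $\eta$ is $x$-reflecting and a limit of $x$-reflecting ordinals. This applies in particular to $\lambda^x$ and $\zeta^x$.
\item[(F5)] If $\mu>\omega$ is $x$-admissible, then the elements that are $\Sigma_1$-definable in $L_\mu[x]$ without parameters form a limit level $L_\eta[x]\preceq_{\Sigma_1}L_\mu[x]$ with $\eta>\omega$.
\end{itemize}

\section{Converting between space and time for ITTMs}

We start with the easy direction. The proof is the one from \cite{CG}, with cells in place of registers.

\begin{lemma}\label{upper} [Cf. \cite{CG}, Theorem 17]
Let $\rho$ be $x$-reflecting. If $P^x$ is still running at time $\rho$ and its snapshot at that time lies in $L_\rho[x]$, then $P^x$ never halts.
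\end{lemma}
\begin{proof}
Let $s\in L_\rho[x]$ be the set of work cells containing $1$ at time $\rho$. The statement that, for all $i$, cell $i$ eventually contains $1$ if and only if $i\in s$ is $\Pi_3$ in the parameter $s$. Hence the set $C$ of limit times $\eta<\rho$ with the same snapshot as $\rho$ is unbounded in $\rho$. Fix $\eta_0\in C$. If a cell $i\in s$ contained $0$ at a time $\eta_0+\iota<\rho$, it would contain $0$ at time $\eta+\iota$ for every $\eta\in C$. These times are below $\rho$ and unbounded in $\rho$, which contradicts $i\in s$. Now (F2) applies to $\eta_0$ and $\rho$.
\end{proof}

\begin{defini}
Given $x$, a real number is \emph{$\beta$-simple} if it is recursive or belongs to $L_{\rho+1}[x]$ for some $x$-reflecting $\rho\leq\beta$.
\end{defini}

The $\beta$-simple reals are closed under joins and Turing reducibility. Our aim is to simulate a halting computation of length $\beta$ with $\beta$-simple snapshots. As in Savitch's theorem in finite complexity theory, we will recompute information instead of storing it. To do so, the machine must be able to run through the ordinals and to recognize an ordinal it has seen before. It therefore needs simple names for ordinals, and the name of a limit ordinal has to be produced by the limit rule alone. We will identify a limit ordinal that is not $x$-reflecting by a counter that tends to infinity there. Since we cannot know in advance which counter this is, we run all of them. Their inferior limits together are far too complicated, so we arrange the counters on a tree, in such a way that the first successful one wipes out all later ones.

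\subsection{Counters}

In this and the next subsection, $x$ is fixed. For a sentence $\phi$, let $b_\phi(\beta)$ be the least $\eta\leq\beta$ such that $M_\xi\models\phi$ for all $\xi\in[\eta,\beta)$. For a limit ordinal $\gamma$, let
\[
E_\gamma:=\{\phi:b_\phi(\gamma)<\gamma\}
\]
be the set of sentences that are eventually true below $\gamma$. If $b_\phi(\beta)<\beta$ and the formula $\psi$ defines an element of $M_{b_\phi(\beta)}$, we call this element $a_{\phi,\psi}(\beta)$. Otherwise, $a_{\phi,\psi}(\beta):=\emptyset$. By (F3), $a_{\phi,\psi}(\beta)$ is definable in $M_\beta$, uniformly in $\beta$. If $\phi\in E_\gamma$, then $b_\phi$ is constant on $[b_\phi(\gamma),\gamma]$, so that $a_{\phi,\psi}(\beta)=a_{\phi,\psi}(\gamma)$ for all large $\beta<\gamma$.

The next lemma is a variant of the facts behind the theory machine of Friedman and Welch \cite{FW}. We give a direct proof of the form we need.

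\begin{lemma}\label{definable}
Let $\gamma<\lambda^x$.
\begin{enumerate}
\item Every element of $M_\gamma$ is definable in $M_\gamma$ without parameters.
\item If $\gamma$ is a limit, then every element of $M_\gamma$ has the form $a_{\phi,\psi}(\gamma)$ with $\phi\in E_\gamma$.
\item If $\gamma$ and $\delta<\lambda^x$ are limits with $E_\gamma=E_\delta$, then $\gamma=\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be a limit and $\bar\gamma:=\sup\{b_\phi(\gamma):\phi\in E_\gamma\}$. We first show that $\bar\gamma=\gamma$. Given sentences $\phi\in E_\gamma$ and $\psi\notin E_\gamma$, let $\eta<\gamma$ be the least ordinal above $b_\phi(\gamma)$ with $M_\eta\models\neg\psi$. There is a sentence $\chi$ that fails in $M_\beta$ exactly if $\beta$ is the least ordinal above $b_\phi(\beta)$ at which $\psi$ fails. In the interval $[b_\phi(\gamma),\gamma)$, this happens only for $\beta=\eta$. So $\chi\in E_\gamma$ and $b_\chi(\gamma)=\eta+1$, whence $b_\phi(\gamma)<\eta<\bar\gamma$. It follows that $\bar\gamma$ is a limit and that $E_{\bar\gamma}=E_\gamma$. Moreover, the sentences in $E_\gamma$ hold at all stages in $[\bar\gamma,\gamma)$.

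By (F1), some computation $P^x$ halts after time $o(\gamma)$. By (F3), there is for each cell $i$ a sentence $\phi_i$ that holds in $M_\beta$ exactly if this cell contains $1$ throughout $[o(\beta),o(\beta+1))$. For a limit $\delta\leq\gamma$, the cell contains $1$ at time $o(\delta)$ exactly if $\phi_i\in E_\delta$. If $\bar\gamma<\gamma$, then (F2) therefore applies to the times $o(\bar\gamma)$ and $o(\gamma)$, a contradiction.

We now prove (1) and (2) by induction. If $L_\mu[x]$ and all of its elements are definable in a higher limit level, then the same holds for $L_{\mu+1}[x]$. Starting with $L_\omega[x]$ or with $M_\beta$, this gives (1) for $\gamma=0$ and for $\gamma=\beta+1$. For a limit $\gamma$, (2) follows from $\bar\gamma=\gamma$ and (1) below $\gamma$, and (2) implies (1).

For (3), let $\phi,\phi'\in E_\gamma$. Then $a_{\phi,\psi}(\gamma)\in a_{\phi',\psi'}(\gamma)$ holds if and only if the sentence expressing $a_{\phi,\psi}\in a_{\phi',\psi'}$ belongs to $E_\gamma$, and likewise for equality. By (2), $E_\gamma$ thus determines the isomorphism type of $(M_\gamma,\in)$.
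\end{proof}

\begin{defini}
Let $r_e(\beta)$ be the least $n\in\omega$ that satisfies the $e$th formula with one free variable in $M_\beta$, and $0$ if there is none. A function $r$ from ordinals to $\omega$ \emph{overflows} at a limit $\gamma$ if $\liminf_{\beta<\gamma}r(\beta)=\omega$. Let $O_e$ be the class of limits at which $r_e$ overflows. We call $\gamma$ an \emph{isolated point} of $O_e$ if $\gamma\in O_e$ and $O_e\cap\gamma$ is bounded in $\gamma$.
\end{defini}

The following should be compared with \cite[Lemmas 2.3 and 2.4]{W3}. We do not assume that $\gamma$ is a limit of halting times.

\begin{lemma}\label{overflow}
If a limit ordinal $\gamma<\lambda^x$ is not $x$-reflecting, then it is an isolated point of some $O_e$.
\end{lemma}
\begin{proof}
The ordinal $o(\gamma)$ is not $x$-reflecting either, as it would otherwise be admissible and so equal to $\gamma$. Hence there is a statement
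\[
\Phi\equiv\forall u\,\exists v\,\forall w\,\phi(u,v,w,p),
\]
where $\phi$ is $\Delta_0$ and $p\in M_\gamma$, that holds in $M_\gamma$ but in no $M_\beta\ni p$ with $\beta<\gamma$. If possible, we choose it so that $w$ does not occur in $\phi$. For $u,p\in M_\beta$, let $v_\beta(u)$ be the $<_L$-least $v\in M_\beta$ with $M_\beta\models\forall w\,\phi(u,v,w,p)$, if there is one. We note:
\begin{enumerate}
\item[(i)] If $\delta$ is a limit and $v_\beta(u)=v$ for all large $\beta<\delta$, then $v_\delta(u)=v$.
\item[(ii)] For each $u\in M_\gamma$, we have $v_\beta(u)=v_\gamma(u)$ for all large $\beta<\gamma$.
\end{enumerate}
Here, (i) holds because $M_\delta$ is the union of the earlier levels. Claim (ii) is clear if $w$ does not occur in $\phi$. Otherwise, by the choice of $\Phi$, every $\Pi_2$-statement true in $M_\gamma$ holds in some earlier $M_\beta$. Apply this to $\forall v\in c\,\exists w\,\neg\phi(u,v,w,p)$, where $c$ is the set of $<_L$-predecessors of $v_\gamma(u)$. Once this statement holds, it holds at all later levels, and (ii) follows.

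Fix $\xi_0<\gamma$ with $p\in M_{\xi_0}$. For $\beta\in(\xi_0,\gamma]$ and a finite sequence $s=(\psi_0,\dots,\psi_{k-1})$ of formulas, we try to define
\[
h_s(\beta)=(\xi_0,v_0,\xi_1,\dots,v_{k-1},\xi_k).
\]
Given $\xi_i$, let $u_i$ be the element defined by $\psi_i$ in $M_{\xi_i}$, or $\emptyset$ if there is none. Let $v_i:=v_\beta(u_i)$, and let $\xi_{i+1}$ be least in $(\xi_i,\beta)$ with $v_i\in M_{\xi_{i+1}}$. If some $v_i$ or $\xi_{i+1}$ does not exist, then $h_s(\beta)$ is undefined. Every $h_s(\gamma)$ is defined, and by (ii), $h_s(\beta)=h_s(\gamma)$ for all large $\beta<\gamma$. On the other hand:
\begin{enumerate}
\item[(iii)] For each $\beta\in(\xi_0,\gamma)$, some $h_s(\beta)$ is undefined.
\end{enumerate}
Otherwise, let $\eta\leq\beta$ be the supremum of all the $\xi_k$ that occur for the various $s$. Then $\eta$ is a limit. Each $u\in M_\eta$ is definable in one of the $M_{\xi_k}$ by Lemma \ref{definable}(1), and so $v_\beta(u)$ exists and lies in $M_\eta$. Thus $M_\eta\models\Phi$, contrary to $\eta<\gamma$.

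Call $s$ \emph{quiet at $\beta$} if $h_s$ is defined and constant on $[\eta,\beta]$ for some $\eta\in(\xi_0,\beta)$. For $\beta\in(\xi_0,\gamma)$, let $r(\beta)$ be the least code of a sequence that is not quiet at $\beta$; there is one by (iii). Each $s$ is quiet at all large $\beta<\gamma$, so $r$ overflows at $\gamma$. Suppose that $r$ overflows at a limit $\delta\in(\xi_0,\gamma)$. Then each $s$ is quiet at all points of a final segment of $\delta$, and by induction $h_s$ is constant on this segment. By (i), all $h_s(\delta)$ are defined, contradicting (iii).

Finally, $r(\beta)$ is uniformly definable in $M_\beta$ from $p$ and $M_{\xi_0}$. By Lemma \ref{definable}(2), each of these two parameters is the value of some fixed $a_{\phi',\psi'}$ at all large $\beta<\gamma$. Hence some $r_e$ agrees with $r$ on a final segment of $\gamma$, and $\gamma$ is an isolated point of $O_e$.
\end{proof}

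\subsection{Simple Names for Ordinals}

Put $m_e(\beta):=\sup(O_e\cap\beta)$, which is $0$ or a limit. Let $q_e(\beta):=0$ for $\beta\in O_e$, and $q_e(\beta):=r_e(\beta)$ otherwise. Then $q_e$ overflows exactly at the isolated points of $O_e$.

We combine these counters in the manner of the approximations to the true path in a priority argument (see \cite[Chapter XIV]{So}). Define $d_\beta\in{}^\omega\omega$ and intervals $I_e(\beta)$, by recursion on $e$ and simultaneously for all $\beta$, by
\begin{align*}
I_e(\beta)&:=\big[\sup\{\eta<\beta:d_\eta\res e=d_\beta\res e\},\ \beta\big],\\
d_\beta(e)&:=\min\{q_e(\xi):\xi\in I_e(\beta)\}.
\end{align*}
We identify ${}^{<\omega}\omega\times\omega$ recursively with $\omega$. For $A\subseteq\omega$ and $s\in{}^{<\omega}\omega$, let $A_s:=\{i:(s,i)\in A\}$ and $A+2:=\{i+2:i\in A\}$.

\begin{defini}
We define reals $F(\beta)$ for all $\beta$, and $N(\gamma)$ for $\gamma$ zero or a limit, by a simultaneous recursion. Let $N(0):=\emptyset$ and $N(\gamma):=\liminf_{\beta<\gamma}F(\beta)$. For $s$ of length $e$, let
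\[
F(\beta)_s:=\begin{cases}
\omega&\text{if }s<_\lex d_\beta\res e,\\
\emptyset&\text{if }s>_\lex d_\beta\res e,\\
\{0\}&\text{if }s=d_\beta\res e,\ I_e(\beta)\cap O_e\neq\emptyset,\\
\{0\}\cup\big(N(m_e(\beta))+2\big)&\text{if }s=d_\beta\res e,\ I_e(\beta)\cap O_e=\emptyset.
\end{cases}
\]
For $k\in\omega$, the \emph{name} of $\gamma+k$ is the pair $(N(\gamma),k)$.
\end{defini}

The reals $F(\beta)$ may be complicated, but they will never be written down. Only their inferior limits will appear on the tape.

\begin{lemma}\label{names}
Distinct ordinals below $\lambda^x$ have distinct names. For every limit $\gamma<\lambda^x$, the real $N(\gamma)$ is $\gamma$-simple.
\end{lemma}
\begin{proof}
Fix a limit $\gamma<\lambda^x$. Let $t$ be the sequence of the values $\liminf_{\beta<\gamma}q_e(\beta)$ for $e=0,1,\dots$, cut off before the first infinite value, if there is one. So the length $|t|$ is the least $e$ such that $\gamma$ is an isolated point of $O_e$, or $\omega$ if there is no such $e$.

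We claim that, for each finite $e\leq|t|$, the set $Z_e:=\{\beta<\gamma:d_\beta\res e=t\res e\}$ is unbounded in $\gamma$, and $d_\beta\res e\geq_\lex t\res e$ for all large $\beta<\gamma$. This is trivial for $e=0$. Assume it for $e$. The intervals $I_e(\beta)$ with $\beta\in Z_e$ cover $\gamma$, because $\xi$ lies in the one for $\beta=\min(Z_e\setminus\xi)$. Their left end points tend to $\gamma$. Hence
\begin{equation}\label{path}
\liminf_{\beta\in Z_e}d_\beta(e)=\liminf_{\beta<\gamma}q_e(\beta).
\end{equation}
If $e<|t|$, this yields the claim for $e+1$. Note that (\ref{path}) also holds for $e=|t|<\omega$, in which case both sides are $\omega$.

We can now list all sections of $N(\gamma)$.
\begin{enumerate}
\item[(a)] If $s$ and $t$ disagree somewhere and $s$ is larger at the first such place, then $F(\beta)_s=\emptyset$ unboundedly often. So $N(\gamma)_s=\emptyset$.
\item[(b)] If $s$ is smaller at the first such place, or if $s$ properly extends $t$, then $F(\beta)_s=\omega$ for all large $\beta<\gamma$, by the claim and (\ref{path}). So $N(\gamma)_s=\omega$.
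\item[(c)] Let $s=t\res e$. Then $F(\beta)_s=\omega$ for all large $\beta\in\gamma\setminus Z_e$. If $O_e$ is unbounded in $\gamma$, then $I_e(\beta)$ meets $O_e$ for unboundedly many $\beta\in Z_e$, and so $N(\gamma)_s=\{0\}$. Otherwise, $I_e(\beta)$ misses $O_e$ and $m_e(\beta)=m_e(\gamma)<\gamma$ for all large $\beta\in Z_e$, and so $N(\gamma)_s=\{0\}\cup(N(m_e(\gamma))+2)$.
\end{enumerate}
In particular, $N(\gamma)\neq N(0)$. Also, $N(\gamma)$ determines $t$, whose finite initial segments are the $s$ with $0\in N(\gamma)_s$ and $1\notin N(\gamma)_s$. We show by induction that $N(\gamma)$ is $\gamma$-simple and determines $\gamma$ among the limits below $\lambda^x$.

Suppose that $t$ is finite. By (a)--(c), $N(\gamma)$ is recursive in finitely many $N(\delta)$ with $\delta<\gamma$, and is therefore $\gamma$-simple. For $e=|t|$, the section $N(\gamma)_t$ reveals $N(m_e(\gamma))$ and so, by induction, $m_e(\gamma)$. Now $\gamma$ is the least element of $O_e$ above $m_e(\gamma)$.

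Suppose that $t$ is infinite. Then $\gamma$ is $x$-reflecting by Lemma \ref{overflow}. The function $F\res\gamma$ is defined by $\Sigma_1$-recursion over the admissible set $L_\gamma[x]$. Thus $N(\gamma)\in L_{\gamma+1}[x]$, and it is $\gamma$-simple. For each sentence $\phi$, there is $e$ such that $r_e(\beta)\in\{0,1\}$ is the truth value of $\phi$ in $M_\beta$ for all $\beta$. Then $q_e=r_e$, and $t(e)=1$ if and only if $\phi\in E_\gamma$. So $t$ determines $E_\gamma$, which determines $\gamma$ by Lemma \ref{definable}(3).
\end{proof}

\subsection{Computing with Names}

We will evaluate truth in $M_\beta$ by a recursion on ordinals that runs on a stack, as Koepke and Siders \cite{KS} do for ordinal register machines. It is convenient to describe the recursion first and its implementation afterwards.

\begin{defini}
A \emph{query} is a tuple $(c;\vec\beta)$, where $c\in\omega$ and $\vec\beta$ is a nonempty finite sequence of ordinals. A \emph{scheme} consists of a recursive function $g:\omega^2\to\omega$ and a recursive assignment of an instruction to each $c$. The instruction says how to answer $(c;\vec\beta)$. It has one of the following forms, in which $n,i,j,c_0,c_1,c_2$ are given numbers.
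\begin{enumerate}
\item[(I1)] Return a fixed truth value, or that of $n\in x$, or that of $\beta_i=\beta_j$.
\item[(I2)] Ask $(c_0;\vec\beta)$. Depending on the result, ask either $(c_1;\vec\beta)$ or $(c_2;\vec\beta)$, and return its answer.
\item[(I3)] Ask $(g(c,l);\vec\beta)$ for all $l\in\omega$, and return the disjunction of the answers.
\item[(I4)] Ask $(c_0;\vec\beta,\xi)$ for all $\xi<\beta_i$, and return the disjunction of the answers.
\end{enumerate}
Inductively, a query \emph{converges} if the entries of $\vec\beta$ mentioned by its instruction exist and all queries that it asks converge. A convergent query has an answer, and an ordinal rank that exceeds the ranks of the queries it asks.
\end{defini}

\begin{lemma}\label{scheme}
There are a scheme and recursive maps $\phi\mapsto c_\phi$ and $j\mapsto c^F_j$ such that, for all $x$ and $\beta$, the queries $(c_\phi;\beta)$ and $(c^F_j;\beta)$ converge to the truth values of $M_\beta\models\phi$ and of $j\in F(\beta)$, respectively.
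\end{lemma}
\begin{proof}
We let $c$ code a formal expression whose ordinal constants are pointers into $\vec\beta$. The instructions provide connectives, case distinctions, number quantifiers and bounded ordinal quantifiers. They also provide the order relation, since $\beta_i<\beta_j$ means $\exists\xi<\beta_j\,(\xi=\beta_i)$. It therefore suffices to define the two relations from these operations by well-founded recursions.

For truth, we use the usual ramified language. Each $\mu\leq o(\beta)$ is presented as $n$, $\omega+n$ or $o(\xi)+n$ with $n\in\omega$ and $\xi\leq\beta$. A \emph{term of level $\mu$} is a triple $t=(\mu,\psi,\vec u)$, where $\vec u$ is a finite sequence of terms of levels below $\mu$. It denotes $\{a\in L_\mu[x]:L_\mu[x]\models\psi(a,\vec u)\}$. A term is thus given by its finite shape and finitely many ordinals $\leq\beta$. Hence a quantifier over the terms of level below $\mu$ amounts to one number quantifier, followed by finitely many bounded ordinal quantifiers and a test that the levels are as required.

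A statement $L_\mu[x]\models\psi(\vec u)$ is reduced to atomic statements by letting its quantifiers range over the terms of level below $\mu$. Call a term $v$ an \emph{entry} of $t=(\mu,\psi,\vec u)$ if $v$ has level below $\mu$ and $L_\mu[x]\models\psi(v,\vec u)$. The atomic clauses are as follows.
\begin{itemize}
\item $s\in t$ holds if $s=v$ for some entry $v$ of $t$.
\item $s=t$ holds if $v\in t$ for all entries $v$ of $s$, and $v\in s$ for all entries $v$ of $t$.
\item $\dot x(t)$ holds if $t=\bar n$ for some $n\in x$ not exceeding the level of $t$. Here $\bar n$ is the term for the set of ordinals in $L_n[x]$.
\end{itemize}
All statements about $L_\mu[x]$ converge, by induction on $\mu$. Indeed, for terms of levels below $\mu$, the statements $s\in t$ and $s=t$ converge by a side induction on the natural sum of the two levels. The remaining statements then converge by induction on the formula.

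From truth in the $M_\xi$ with $\xi\leq\beta$, we obtain $r_e(\beta)=n$, $\beta\in O_e$, $q_e(\beta)=n$ and $\xi=m_e(\beta)$ by number quantifiers and bounded ordinal quantifiers. We obtain $d_\beta(e)=n$ and $\xi\in I_e(\beta)$ by recursion on $e$. Finally, $j\in F(\beta)$ is obtained by recursion on $\beta$, since $i\in N(m_e(\beta))$ is a bounded statement about the $F(\xi)$ with $\xi<\beta$. None of these definitions depends on $x$.
\end{proof}

\begin{prop}\label{evaluate}
For all sentences $\chi$ and $\psi$, there is an ITTM-program $Q$ with the following property for every $x$. If $\beta$ is least with $M^x_\beta\models\chi$, and $\beta<\lambda^x$, then $Q^x$ halts with the truth value of $M^x_\beta\models\psi$ as its output, and all of its snapshots are $\beta$-simple.
\end{prop}
\begin{proof}
We implement the scheme of Lemma \ref{scheme}. Some care is needed, as no part of the tape may collect complicated debris at limit times.

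\emph{The stack.} Divide the work tape recursively into a scratch area and frames $0,1,2,\dots$. A frame has a line number, a fixed finite supply of number variables and flags, and two infinite tracks $A$ and $B$. Numbers are stored in unary. The frames in use have positive line numbers and form a finite initial segment, the last of them being \emph{active}. The other frames are blank, i.e., filled with $0$s. A frame that works on $(c;\vec\beta)$ holds $c$ and a code for the list of earlier frames in which the names of the $\beta_i$ are found.

The machine proceeds in rounds of finite length. In each round, it finds the active frame, executes the current line of a fixed finite routine, and erases the scratch area. A line reads finitely many bits of $x$ and of the frames. It may change finitely many cells of the active frame, open the next frame, or clear the active frame and leave an answer in a flag of the preceding one. The last operation is only used after both tracks have been erased. The limit state starts a new round. We observe two rules.
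\begin{itemize}
\item A number variable is erased completely before it gets a new value. So at a limit time, it either has been constant for a while or is blank.
\item A line number is changed only by adding or removing the necessary $1$s. So at a limit time, it is the inferior limit of its earlier values. Loops are nested blocks of consecutive lines, and hence control is at the first line of a loop at any limit of passes through that loop. This situation is recognized by a flag of the loop, which is set to $1$ on entry and is switched off and on in each pass.
\end{itemize}
At the start of each pass through a loop, the scratch area and all later frames are blank. Thus they are also blank at every limit of passes. Tracks are filled, erased, copied and compared from left to right, by loops with $\omega$ passes.

\emph{The routine.} Instructions (I1)--(I3) are carried out directly. Equality of ordinals is tested by comparing their names, and (I3) uses a loop with $\omega$ passes and a flag that is set when a positive answer is found. For (I4), the frame keeps the name of the current ordinal $\xi$ in $A$ and a number variable $k$. Initially, $A$ is blank and $k=0$. We fill $B$ with $1$s and enter the following loop.
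\begin{enumerate}
\item If we are at a limit of passes, erase $A$, copy $B$ to $A$, fill $B$ with $1$s again and set $k:=0$.
\item If $(A,k)$ is the name of $\beta_i$, leave the loop.
\item Call $(c_0;\vec\beta,\xi)$. If the answer is positive, set the result flag.
\item For each $j\in\omega$ in turn, call $(c^F_j;\xi)$. If the answer is negative, switch cell $j$ of $B$ to $0$ and then back to $1$.
\item Increase $k$ by $1$.
\end{enumerate}
After leaving the loop, we erase $A$ and $B$ and return the value of the result flag.

\emph{Verification.} We claim that a call of a convergent query $(c;\vec\beta)$ with $\delta:=\max\vec\beta<\lambda^x$ returns the correct answer, and that the joint content of its frame and all later frames is $\delta$-simple at all times. We use induction on $\delta$, with a side induction on the rank of the query. The calls in (4) have the single argument $\xi<\beta_i\leq\delta$. All other calls have the same maximum $\delta$ and smaller rank. So the induction hypothesis covers all calls. With Lemma \ref{names}, this settles (I1)--(I3).

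For (I4), we check by induction on $\xi\leq\beta_i$ that, after line (1) of pass $\xi$, the pair $(A,k)$ is the name of $\xi$ and $B$ is filled with $1$s. Only a limit $\gamma\leq\beta_i$ needs an argument. In an earlier pass $\xi$, cell $j$ of $B$ contains $0$ at some moment if and only if $j\notin F(\xi)$, or $\xi$ is a limit and $j\notin N(\xi)$. If $j\notin N(\gamma)$, this happens unboundedly often below $\gamma$. If $j\in N(\gamma)$, pick $\xi_0<\gamma$ with $j\in F(\xi)$ for all $\xi\in[\xi_0,\gamma)$. Then $j\in N(\xi)$ for all limits $\xi\in(\xi_0,\gamma)$, so the cell contains $1$ throughout the passes in $(\xi_0,\gamma)$. Hence $B=N(\gamma)$ at the start of pass $\gamma$, as required. By Lemma \ref{names}, the loop is left exactly in pass $\beta_i$, and the answer is correct.

At the start of a limit pass $\gamma$, track $A$ still holds $N(\gamma_0)$ if $\gamma=\gamma_0+\omega$ with $\gamma_0$ zero or a limit. Otherwise, it has been erased unboundedly often and is blank. Therefore, at every moment, each of the two tracks differs in only finitely many cells from $\emptyset$, from $\omega$ or from some $N(\gamma)$ with $\gamma\leq\delta$. These reals are $\delta$-simple by Lemma \ref{names}. The rest of the frame contains finitely many $1$s, and the later frames are blank except during a call, when the induction hypothesis applies. This proves the claim.

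The program $Q$ runs the same loop in frame $0$, with lines (2) and (3) replaced by a call of $(c_\chi;\xi)$. When this call first gives a positive answer, we have $\xi=\beta$. Then $Q$ calls $(c_\psi;\xi)$, outputs the answer and halts. The verification above applies to frame $0$ as well.
\end{proof}

\subsection{The Exact Relation between Space and Time}

\begin{thm}\label{main}
\begin{enumerate}
\item For every program $P$ with outputs in $\{0,1\}$, there is a program $Q$ such that, whenever $P^x$ halts at time $\theta$, $Q^x$ halts with the same output and has only $\theta$-simple snapshots.
\item If $f(x)>\omega$ for all $x$, then $\SP_f=\TI_{x\mapsto\pi^x(f(x))}$.
\item $\SP_\REC=\TI_{x\mapsto\pi^x}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\chi$ say that there is a halting computation of $P$ on $x$, and let $\psi$ say that there is one with output $1$. As $\theta$ is not a limit, we have $\theta<o(\theta)$, and so $M^x_\theta\models\chi$. Since $\theta<\lambda^x$, Proposition \ref{evaluate} applies.

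(2) A program witnessing $X\in\SP_f$ halts before $\pi^x(f(x))$ by Lemma \ref{upper}. Conversely, suppose that $P$ decides $X$ and that $P^x$ halts at time $\theta<\pi^x(f(x))$. Then every $x$-reflecting $\rho\leq\theta$ is smaller than $f(x)$. Since $L_{\omega+1}$ contains the recursive reals, all $\theta$-simple reals lie in $L_{f(x)}[x]$. So the program $Q$ from (1) witnesses $X\in\SP_f$.

(3) This follows in the same way, because for $\theta<\pi^x$ the $\theta$-simple reals are just the recursive ones.
\end{proof}

\begin{corollary}
$\SP_\REC=\SP_{\omega+1}=\PSP=\PSP_+=\PSP_{++}$.
\end{corollary}
\begin{proof}
By (F4), each of the four bounds lies in $(\omega,\pi^x]$.
\end{proof}

Next, we show that the time bound $\pi^x$ is really used up. For $Y,c\subseteq\omega$, let $Y*c:=\{n\oplus c:n\in Y\}$, where $\oplus$ is the usual join and $n=\{0,\dots,n-1\}$. The inputs $n\oplus c$ have the same levels $M_\beta$ and the same reflecting ordinals as $c$. For infinite $\alpha$, let
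\[
D^c_\alpha:=\{n:P_n\text{ does not accept }n\oplus c\text{ in fewer than }\alpha\text{ steps}\}.
\]
Then $D^c_\alpha\in L_{\alpha+\omega}[c]$. If $P_n$ decides $D^c_\alpha*c$, it needs at least $\alpha$ steps on input $n\oplus c$, for otherwise it would accept this input if and only if it did not.

\begin{corollary}\label{sharp}
Suppose that $\{c\}\in\SP_\REC$. Then $Y*c\in\SP_\REC$ if and only if $Y\in L_{\pi^c}[c]$. Consequently, $\SP_\REC\nsubseteq\TI_f$ whenever $\sup_n f(n\oplus c)<\pi^c$.
\end{corollary}
\begin{proof}
If $Y*c\in\SP_\REC$, then by Theorem \ref{main}, $Y$ is $\Delta_1$ over the admissible set $L_{\pi^c}[c]$ and hence an element of it. Conversely, let $Y\in L_{\pi^c}[c]$. By (F4), (F5) and the minimality of $\pi^c$, there is a parameter-free $\Sigma_1$-definition of $Y$ in $L_{\pi^c}[c]$. For inputs $n\oplus c$, let $\chi$ say that some object satisfies this definition, and let $\psi$ say that $n$ belongs to this object. Then $\chi$ first holds at some $\beta<\pi^c$. We decide $Y*c$ by testing whether the input has the form $n\oplus c$ and, if so, running the program of Proposition \ref{evaluate} on a fresh part of the tape. For the last claim, take $Y=D^c_\alpha$ with $\sup_nf(n\oplus c)\leq\alpha<\pi^c$ and $\alpha$ infinite.
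\end{proof}

\begin{remark}
Unboundedly many $\alpha<\sigma$ have an ITRM-recognizable code $c$, and then $\{c\}\in\SP_\REC$ (see \cite{Ca}, Lemma 6 and the proof of Theorem 29). Since $\alpha<\pi^c$, Corollary \ref{sharp} contains \cite[Theorem 8]{Ca}. For $c=\emptyset$, it separates $\mathrm{P}$, $\mathrm{P}_+$ and $\mathrm{P}_{++}$ from the corresponding space classes. It also shows that the sets of natural numbers decidable with recursive snapshots are exactly those in $L_\pi$.
\end{remark}

Question 36 of \cite{Ca} asks for the suprema of the ordinals that are clockable, or writable, under a space bound. Here the output goes to a write-only tape, which is not counted as a part of the snapshot.

\begin{corollary}
Let $\alpha>\omega$. With snapshots in $L_\alpha$, both suprema are equal to the supremum of the clockable ordinals below $\pi(\alpha)$. For $\alpha\leq\pi$, and also for recursive snapshots, both are equal to $\pi$.
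\end{corollary}
\begin{proof}
A write-only tape has no influence on the computation, so Lemma \ref{upper} bounds the halting times by $\pi(\alpha)$. If a code for an ordinal $\eta$ is written before time $\pi(\alpha)$, then counting through this code as in \cite{HL} clocks an ordinal $\geq\eta$, which is below $\pi(\alpha)$ by admissibility. This gives both upper bounds.

Conversely, let $P$ clock $\theta$, where $\omega^2\leq\theta<\pi(\alpha)$, and let $\beta\leq\theta$ be least such that $M_\beta$ contains this computation. The program $Q$ of Theorem \ref{main}(1) has snapshots in $L_\alpha$, and recursive ones if $\theta<\pi$. It makes $\beta$ passes of infinite length, so it runs for at least $\omega\beta=o(\beta)>\theta$ steps. By Lemma \ref{definable}(1), we get a code for $o(\beta)$ by ordering the least definitions of the ordinals of $M_\beta$ according to the ordinals they define. Each bit of this code is the truth value in $M_\beta$ of a recursively given sentence. Hence $Q$ can print the code in a final loop with $\omega$ passes.

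Finally, by (F4) and (F5), new $\Sigma_1$-sentences become true in $M_\beta$ for unboundedly many $\beta<\pi$. By Proposition \ref{evaluate} and Lemma \ref{upper}, the corresponding programs have halting times cofinal in $\pi$.
\end{proof}

\section{The hierarchy of space complexity classes for ITTMs}

Question 37 of \cite{Ca} asks whether $\SP_\alpha=\SP_{\alpha+1}$ is possible for $\omega<\alpha<\lambda$ and, if so, where the next increase takes place. By Theorem \ref{main}, equality is in fact the typical case. We can locate all increases below the least $\kappa>\omega$ with $L_\kappa\prec_{\Sigma_1}L_{\kappa^\dagger}$. By (F1) and (F4), $\kappa\leq\lambda$, and $\kappa$ is a reflecting limit of reflecting ordinals.

\begin{thm}\label{hierarchy}
Let $\omega<\alpha<\beta$. If $[\alpha,\beta)$ contains no reflecting ordinal, then $\SP_\alpha=\SP_\beta$. For $\beta\leq\kappa$, the converse holds as well. In particular,
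\[
\SP_\REC=\SP_\pi\subsetneq\SP_{\pi+1}.
\]
\end{thm}
\begin{proof}
If $[\alpha,\beta)$ contains no reflecting ordinal, then $\pi^x(\alpha)=\pi^x(\beta)$ for all $x$ by (F4), and Theorem \ref{main} applies.

For the converse, let $\rho<\kappa$ be reflecting, and let $L_\eta$ be the set of elements that are $\Sigma_1$-definable in $L_{\rho^\dagger}$. If $\eta\leq\rho$, then $\eta^\dagger\leq\rho^\dagger$ and so $L_\eta\prec_{\Sigma_1}L_{\eta^\dagger}$, contrary to $\eta<\kappa$. Hence $\eta\geq\rho+\omega$, and $D^\emptyset_\rho$ is $\Sigma_1$-definable in $L_{\rho^\dagger}$. Note that $\rho^\dagger<\lambda$. As in Corollary \ref{sharp}, the set $X:=D^\emptyset_\rho*\emptyset$ is decidable with $\delta$-simple snapshots for some $\delta<\rho^\dagger$. Thus $X\in\SP_{\rho+1}$. A program witnessing $X\in\SP_\rho$ would halt before $\rho$ on all inputs $n\oplus\emptyset$ by Lemma \ref{upper}, which is impossible.
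\end{proof}

\subsection{The Length of the Hierarchy}

Following \cite{Ca}, we call $\SP_\alpha$ \emph{inhabited} if it contains a set that lies in no $\SP_\iota$ with $\iota<\alpha$. Let $\tau$ be the supremum of the ordinals that are $\Sigma_2$-definable over $L_{\omega_1}$, where $\omega_1=\omega_1^V$. This supremum is not attained, and $\sigma<\tau$. Carl, Schlicht and Welch \cite{CSW} showed that the countable decision times have supremum $\sigma$, while the countable semidecision times have supremum $\tau$. It turns out that space bounds for deciding behave like time bounds for semideciding. The use of a bounded set of well-orderings in the following proof is taken from \cite[Theorem 4.5]{CSW}.

\begin{thm}\label{length}
If $\alpha$ is countable and $\SP_\alpha$ is inhabited, then $\alpha<\tau$. There are unboundedly many $\rho<\tau$ with $\SP_\rho\subsetneq\SP_{\rho+1}$.
\end{thm}
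\begin{proof}
Let $P$ witness $X\in\SP_\alpha$, where $X$ lies in no earlier class. Then $\alpha$ is the least ordinal outside the set $W$ of countable $\iota$ such that, for some $x$, $P^x$ has a snapshot outside $L_\iota[x]$. The condition $\iota\in W$ is $\Sigma^1_2$ in any code for $\iota$. By Shoenfield absoluteness, it holds if and only if it is forced by $\mathrm{Col}(\omega,\omega+\iota)$ over $L$, or equivalently over some countable $L_\eta\models\mathrm{ZF}^-$ with $\eta>\iota$. Hence $W$ is $\Sigma_1$ over $L_{\omega_1}$. So $\alpha$ is $\Sigma_2$-definable there, and $\alpha<\tau$.

Now let $\nu$ be defined over $L_{\omega_1}$ by $\exists v\,\forall w\,\phi(\nu,v,w)$, where $\phi$ is $\Delta_0$. It remains to find a countable $\rho>\nu$ with $\SP_\rho\subsetneq\SP_{\rho+1}$. For a limit $\eta>\omega$, let $z(\eta)$ be the $<_L$-least pair $(\xi,v)\in L_\eta$ with $L_\eta\models\forall w\,\phi(\xi,v,w)$, if there is one. Let $C$ be the set of countable $\eta$ at which $z$ takes a value for the first time. The pair $z(\omega_1)$ has only countably many predecessors. It is therefore first taken at a countable $\eta_1>\nu$, and $z$ is constant from $\eta_1$ up to $\omega_1$. Thus $\eta_1=\max C$. Put $\rho:=\eta_1^\dagger$. Let $X$ be the set of all $n\oplus y$ such that $y$ codes a well-ordering of some type $\eta\in C$ and $P_n$ does not accept $n\oplus y$ in fewer than $\eta^\dagger$ steps.

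To see that $X\in\SP_{\rho+1}$, let $\chi$ say that one of the following holds: the input $x$ is not of the form $n\oplus y$ with $y$ coding a linear order; this order has an infinite descending sequence; it is isomorphic to an ordinal outside $C$; it is isomorphic to some $\eta\in C$, and $\eta^\dagger$ exists. Let $\psi$ say that the last alternative holds and that $P_n^x$ does not accept in fewer than $\eta^\dagger$ steps. As $\pi^x$ is a limit of $x$-admissibles, a descending sequence or an isomorphism with an ordinal appears before $\pi^x$. In the last alternative, $\eta^\dagger\leq\pi^x$ by (F4). So $\chi$ first holds at some $\beta\leq\pi^x+1<\lambda^x$, and $\beta\geq\pi^x$ is only possible if $\pi^x=\eta^\dagger\leq\rho$. Hence the program of Proposition \ref{evaluate} decides $X$ with snapshots in $L_{\rho+1}[x]$.

To see that $X\notin\SP_\rho$, it suffices to find a code $y$ for $\eta_1$ such that $\rho$ is $y$-reflecting. Indeed, a program $P_n$ witnessing $X\in\SP_\rho$ would then halt on $n\oplus y$ before $\rho$ by Lemma \ref{upper}, and would accept if and only if it did not.

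Force with the finite injective sequences from $\eta_1$, and let $G$ meet all dense sets in the countable set $L_{\rho+\omega}$. Let $y$ be the code for $\eta_1$ given by the generic bijection. For admissible $\mu\in(\eta_1,\rho]$, the generic extension $L_\mu[G]$ is admissible and equals $L_\mu[y]$. Suppose that $L_\rho[G]\models\forall u\,\exists v\,\forall w\,\vartheta$, where $\vartheta$ is $\Delta_0$ with parameters. Then some $q\in G$ satisfies
\[
\forall\dot u\ \forall q_1\leq q\ \exists q_2\leq q_1\ \exists\dot v\ \forall\dot w\ \big(q_2\Vdash\vartheta(\dot u,\dot v,\dot w)\big)
\]
in $L_\rho$. This statement is $\Pi_3$, because forcing for $\Delta_0$-formulas is uniformly $\Delta_1$ over admissible sets. By (F4), it holds in some admissible $L_\mu$ with $\eta_1<\mu<\rho$ that contains the names of the parameters. Then $L_\mu[G]\models\forall u\,\exists v\,\forall w\,\vartheta$. So $\rho$ is $y$-reflecting.
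\end{proof}

\begin{remark}
Theorem \ref{length} extends \cite[Theorem 29]{Ca} from $\sigma$ to $\tau$. It also shows that \cite[Theorem 11(2)]{Ca}, according to which inhabited space classes have index below $\sigma$, has to be corrected. The argument given there treats the existence of a countable space bound for a program as a $\Sigma^1_2$-statement. This is right for time bounds, so part (1) of that theorem is unaffected. A countable space bound, however, gives no common countable bound on the lengths of the computations over which the statement quantifies.
\end{remark}

\section{Further Work}

Theorem \ref{main} translates every question about deterministic space bounds above $\omega$ into one about time bounds. For constant bounds, we have found all points of increase below $\kappa$, and unboundedly many below $\tau$. We do not have a complete description above $\kappa$. The difficulty is that a program has to respect its bound on all inputs, while the $x$-reflecting ordinals vary with $x$.

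\begin{question}
For which reflecting ordinals $\rho\in[\kappa,\tau)$ do we have $\SP_\rho\subsetneq\SP_{\rho+1}$?
\end{question}

Our names rely on the fact that there are only $\omega$ many counters, so that the first successful one has finitely many predecessors.

\begin{question}
Is there a version of Theorem \ref{main} for machines whose tapes are longer than $\omega$?
\end{question}

\end{document}
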